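\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{examp}[theorem]{Example}

\newcommand{\mobi}{\mathsf{MOBI}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{The Hausdorff spaces of Arhangel'ski\u{\i}'s class MOBI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class $\mobi$, introduced by Arhangel'ski\u{\i} in 1966, consists of the spaces that can be reached from a metric space by finitely many open maps with compact fibres. It depends on the separation axiom imposed along the way, and the Hausdorff version is denoted $\mobi_2$. Every member of $\mobi_2$ has a point-countable base, and it is an old problem whether the converse holds.

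We prove in $\sf ZFC$ that it does: every Hausdorff space with a point-countable base can be reached from a metric space by three open compact maps between Hausdorff spaces. It follows that $\mobi_2$ is closed under perfect images. We also show that the number three is optimal, by exhibiting a zero-dimensional, hereditarily paracompact space for which two maps are not enough.
\end{abstract}


\section{Introduction}

Many classes of topological spaces can be described as the images of metric spaces under maps of a given kind. Ponomarev showed that the images under open maps with separable fibres are the spaces with a point-countable base \cite{Ponomarev}. If the fibres are required to be compact, then by results of Hanai \cite{Hanai} and Arhangel'ski\u{\i} \cite{Arh62} one obtains the much smaller class of metacompact developable spaces.

A composition of open maps with compact fibres need not have compact fibres, so a second such map may produce new spaces. This led Arhangel'ski\u{\i} \cite{Arh66} to define $\mobi$ as the least class that contains all metric spaces and is closed under open compact images, and to ask what its members are like. Most of the early answers were negative. Bennett \cite{Bennett} showed that they need not be developable, Bennett and Berney \cite{BennettBerney} that they need not be subparacompact or have a $G_\delta$-diagonal, and Chaber \cite{Chaber76} that they need not be metacompact. They do, however, always have a point-countable base.

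The class is sensitive to separation axioms, and one writes $\mobi_i$ for the version in which all spaces, including the intermediate ones, are $T_i$. In the regular case there is a second invariant: by a theorem of Wicke and Worrell \cite{WickeWorrell}, every member of $\mobi_3$ has a base of countable order. In the $T_1$ case there is none, for Chaber proved that every $T_1$ space with a point-countable base is an open compact image of a metacompact developable $T_1$ space (see \cite{Survey}). With stronger separation axioms, such representations were obtained by Chaber and by Bennett and Chaber for special classes of spaces, for instance the scattered ones \cite{Chaber88,BCscattered,BCweak}. Their survey in {\em Open Problems in Topology} \cite{Survey} gives an account of this work and of the problem of characterizing the classes $\mobi_i$.

For Hausdorff spaces, this leaves two basic questions which, to the best of our knowledge, have remained unanswered. Does every Hausdorff space with a point-countable base belong to $\mobi_2$? And can every member of $\mobi_2$ be reached by two maps, as in the $T_1$ case? We shall answer the first question positively and the second negatively. If $\M_n$ denotes the class of spaces that can be reached by $n$ maps between Hausdorff spaces, then our results (Theorems \ref{main} and \ref{lower}) say that
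\[\M_2\subsetneq \M_3=\mobi_2=\{Y: Y\text{ is Hausdorff and has a point-countable base}\}.\]

The lower bound shows that no construction passing directly to a metacompact developable Hausdorff space can work in general. We therefore insert a preliminary step. We place a Cantor set over each point of the given space, and refine the resulting topology by sets that are open and dense in each fibre they meet. Such a refinement changes neither the fibres nor the openness of the projection, however irregularly the new sets vary from one fibre to the next. This freedom allows us to build into the topology an arbitrarily chosen enumeration of the basic neighborhoods of each point.

\paragraph{Layout.} Section \ref{secmobi} fixes notation and recalls two classical facts, and Section \ref{secpin} introduces {\em pinning systems}, the structure carried by our intermediate space. Section \ref{secsheet} describes a general construction of open compact maps. It is used in Section \ref{secfirst} to pass from a point-countable base to a pinning system, and in Section \ref{secsecond} to pass from a pinning system to a development. Section \ref{secchar} puts these steps together, and Section \ref{seclow} proves the lower bound.


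\section{The class $\mobi_2$}\label{secmobi}

We work in $\sf ZFC$. From now on {\em space} means Hausdorff space; this property will be checked for each topology that we construct. If $\mathcal G$ is a family of sets and $x$ is a point, we write
\[\mathcal G(x)=\{U\in\mathcal G:x\in U\}\qquad\text{and}\qquad \st(x,\mathcal G)=\bigcup\mathcal G(x).\]
The family is {\em point-finite} if every $\mathcal G(x)$ is finite, and {\em point-countable} if every $\mathcal G(x)$ is countable.

\begin{definition}
An {\em open compact map} is a continuous, open surjection all of whose fibres are compact.

Let $\M_0$ be the class of metrizable spaces, and let $\M_{n+1}$ be the class of spaces $Y$ for which there is an open compact map $f\colon X\to Y$ with $X\in \M_n$. We set $\mobi_2=\bigcup_{n<\omega}\M_n$.
\end{definition}

Identity maps show that $\M_n\subseteq\M_{n+1}$. The next two lemmas are well known, and we include their short proofs. The first uses Mi\v{s}\v{c}enko's theorem that a compact Hausdorff space with a point-countable base has a countable base \cite{Miscenko}.

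\begin{lemm}\label{necessary}
Let $f\colon X\to Y$ be an open compact map and $\mathcal C$ a point-countable base for $X$. Then each fibre of $f$ meets only countably many members of $\mathcal C$, and $\{f(C):C\in\mathcal C\}$ is a point-countable base for $Y$.

Consequently, every space in $\mobi_2$ has a point-countable base.
\end{lemm}

\proof
By Mi\v{s}\v{c}enko's theorem each fibre has a countable dense subset, and any member of $\mathcal C$ that meets the fibre meets this subset. This gives the first claim and the point-countability of $\{f(C):C\in\mathcal C\}$. The latter family is a base because $f$ is a continuous, open surjection. The last claim follows by induction, since metrizable spaces have $\sigma$-locally finite bases.
\endproof

\begin{definition}
A {\em point-finite development} for $X$ is a countable collection of point-finite open covers of $X$ such that, whenever $V$ is open and $x\in V$, one of these covers $\mathcal U$ satisfies $\st(x,\mathcal U)\subseteq V$.
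\end{definition}

The spaces with a point-finite development are exactly the metacompact developable ones.

\begin{lemm}[\cite{Hanai,Arh62}]\label{onestep}
A space belongs to $\M_1$ if and only if it has a point-finite development.
\end{lemm}

\proof
Let $g\colon Z\to X$ be an open compact map with $Z$ metric. Choose locally finite open covers $\mathcal V_n$ of $Z$ by sets of diameter less than $2^{-n}$, and put $\mathcal U_n=\{g(W):W\in\mathcal V_n\}$. A compact set meets only finitely many members of $\mathcal V_n$, so $\mathcal U_n$ is point-finite. If $V$ is an open neighborhood of $x$, then $g^{-1}(V)$ contains the $2^{-n}$-neighborhood of the compact set $g^{-1}(x)$ for some $n$, and hence $\st(x,\mathcal U_n)\subseteq V$.

Conversely, let $\langle\mathcal U_n\rangle_{n<\omega}$ be a point-finite development for $X$. Regard each $\mathcal U_n$ as a discrete space, and let $Z$ be the metrizable subspace of $\prod_n\mathcal U_n$ consisting of those $z$ with $\bigcap_n z(n)\neq\varnothing$. If $x\in\bigcap_n z(n)$, then the sets $z(n)$ form a neighborhood base at $x$. Thus $x$ is unique, and $g(z)=x$ defines a continuous map. The basic open set determined by $U_0,\ldots,U_k$ is mapped onto $U_0\cap\ldots\cap U_k$, and $g^{-1}(x)=\prod_n\mathcal U_n(x)$ is non-empty and compact.
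\endproof


\section{Pinning systems}\label{secpin}

We shall pass from point-countable bases to developments by way of the following notion. It is a variant of the familiar notion of a quasi-development, in which the families are not required to cover the space.

\begin{definition}[pinning system]
A family $\mathcal G$ {\em pins $x$ in $V$} if $x$ belongs to exactly one member of $\mathcal G$, and this member is contained in $V$.

A {\em pinning system} for $X$ is a countable collection $\mathfrak G$ of point-countable families of open sets such that, whenever $V$ is open and $x\in V$, some $\mathcal G\in\mathfrak G$ pins $x$ in $V$.
\end{definition}

\begin{examp}\label{michael}
The Michael line is obtained from the real line by making every irrational point isolated. It has a pinning system consisting of the family of all irrational singletons and the one-element families $\{I\}$, where $I$ is an open interval with rational endpoints. It has no development, since the closed set of rationals is not a $G_\delta$.
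\end{examp}

Both pinning systems and developments can be recognized on a subbase. Define the {\em meet} of two families by
\[\mathcal G\wedge\mathcal H=\{U\cap V:U\in\mathcal G,\ V\in\mathcal H\}.\]
The meet of two point-countable open families is a point-countable open family, and the meet of two point-finite open covers is a point-finite open cover. The closure of a countable collection under meets is countable.

\begin{lemm}\label{subbase}
Let $\mathcal P$ be a subbase for $X$ that covers $X$, and let $\mathfrak G$ be a countable collection of families of open sets which is closed under meets.
\begin{enumerate}
\item Suppose that the members of $\mathfrak G$ are point-countable and that, whenever $x\in P\in\mathcal P$, one of them pins $x$ in $P$. Then $\mathfrak G$ is a pinning system.
\item Suppose that the members of $\mathfrak G$ are point-finite covers and that, whenever $x\in P\in\mathcal P$, some $\mathcal G\in\mathfrak G$ satisfies $\st(x,\mathcal G)\subseteq P$. Then $\mathfrak G$ is a point-finite development.
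\end{enumerate}
\end{lemm}

\proof
The members of $\mathcal G\wedge\mathcal H$ containing $x$ are the sets $U\cap V$ with $U\in\mathcal G(x)$ and $V\in\mathcal H(x)$. Hence, in either case, the stated property passes from subbasic sets to their finite intersections.
\endproof


\section{Sheeted spaces}\label{secsheet}

Throughout this section we fix a space $Y$ and a sequence $\vec{\mathcal G}=\langle\mathcal G_n\rangle_{n<\omega}$ of point-countable families of open subsets of $Y$. For each $n$ we stack infinitely many copies of each $U\in\mathcal G_n$ over $Y$ and compactify each fibre by one point. We then take the fibrewise product over $n$. Adding limit points to the fibres of an open map is a familiar device in the study of $\mobi$; compare \cite{Chaber76,Chaber88}.

For $y\in Y$, let
\[L_n(y)=(\mathcal G_n(y)\times\omega)\cup\{\infty\},\]
where all points other than $\infty$ are isolated and the neighborhoods of $\infty$ are the cofinite sets containing it. Thus $L_n(y)$ is a single point if $\mathcal G_n(y)=\varnothing$, and a convergent sequence otherwise. Let $K(y)$ be the compact space $\prod_{n<\omega}L_n(y)$, and define
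\[E=\{(y,\xi):y\in Y,\ \xi\in K(y)\},\qquad \pi(y,\xi)=y.\]
The {\em section} of a set $O\subseteq E$ at $y$ is $O[y]=\{\xi\in K(y):(y,\xi)\in O\}$.

\begin{definition}[sheeted space]
A {\em label} is a triple $(n,U,i)$ with $n,i<\omega$ and $U\in\mathcal G_n$. Its {\em sheet} and {\em co-sheet} are, respectively,
\[S_{n,U,i}=\{(y,\xi)\in E:\xi(n)=(U,i)\},\qquad C_{n,U,i}=\pi^{-1}(U)\setminus S_{n,U,i}.\]
For $n,m<\omega$ we also define the {\em tail}
\[N_{n,m}=\{(y,\xi)\in E:\mathcal G_n(y)=\varnothing\}\cup\bigcup\{S_{n,U,i}:U\in\mathcal G_n,\ i\geq m\}.\]
We call $n$ the {\em index} of each of these sets.

Let $\mathcal T_0$ be the topology on $E$ generated by all sheets, co-sheets and tails, together with the sets $\pi^{-1}(V)$ for $V$ open in $Y$. We call $\langle E,\mathcal T_0\rangle$ the {\em sheeted space} of $\vec{\mathcal G}$.
\end{definition}

Observe that $\pi^{-1}(U)$ is the disjoint union of $S_{n,U,i}$ and $C_{n,U,i}$.

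\begin{lemm}\label{basic}
The topology $\mathcal T_0$ is Hausdorff, $\pi\colon\langle E,\mathcal T_0\rangle\to Y$ is a continuous, open surjection, and $W[y]$ is open in $K(y)$ for all $W\in\mathcal T_0$ and $y\in Y$.
\end{lemm}

\proof
Continuity and surjectivity are clear, and each of the generating sets has open sections. Points in different fibres can be separated because $Y$ is Hausdorff. If $(y,\xi)\neq(y,\eta)$, choose $n$ with $\xi(n)\neq\eta(n)$. We may assume that $\xi(n)$ is a pair $(U,i)$, and then $S_{n,U,i}$ and $C_{n,U,i}$ separate the two points.

To see that $\pi$ is open, let $p=(y,\xi)\in W\in\mathcal T_0$. We must find a neighborhood of $y$ inside $\pi(W)$. Shrinking $W$, we may assume that it is the intersection of a set $\pi^{-1}(V)$ with the members of a finite collection $\Phi$ of sheets, co-sheets and tails. If $N_{n,m}\in\Phi$ and $\mathcal G_n(y)\neq\varnothing$, then $p$ lies in a sheet contained in $N_{n,m}$, and we replace the tail by this sheet. After this, whenever $\Phi$ contains a tail of index $n$ we have $\mathcal G_n(y)=\varnothing$, so that $\Phi$ contains no sheet or co-sheet of index $n$.

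Let $V'$ be the intersection of $V$ with all sets $U$ that appear in the labels of sheets and co-sheets in $\Phi$. This is an open neighborhood of $y$. Choose $m^*$ such that $m\leq m^*$ for each of the tails $N_{n,m}$ listed in $\Phi$. Given $z\in V'$, define $\eta\in K(z)$ as follows:
\begin{itemize}
\item if $\Phi$ contains a sheet of index $n$, let $\eta(n)=\xi(n)$;
\item if $\Phi$ contains a tail of index $n$ and $\mathcal G_n(z)\neq\varnothing$, let $\eta(n)=(U,m^*)$ for some $U\in\mathcal G_n(z)$;
\item in all other cases, let $\eta(n)=\infty$.
\end{itemize}
Then $(z,\eta)$ lies in every sheet and tail in $\Phi$. If $C_{n,U,i}\in\Phi$, then $z\in U$ and $\eta(n)$ is either $\xi(n)$ or $\infty$, neither of which equals $(U,i)$. So $(z,\eta)\in W$, and $V'\subseteq\pi(W)$.
\endproof

There is a great deal of room for refining $\mathcal T_0$. The following definition is a fibrewise relative of Nj\aa stad's refinement of a topology, in which all nowhere dense sets become closed \cite{Njastad}.

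\begin{definition}[admissible set]
A set $O\subseteq E$ is {\em admissible} if there is $W\in\mathcal T_0$ such that, for every $y\in Y$, the section $O[y]$ is open in $K(y)$ and has the same closure in $K(y)$ as $W[y]$. We call $W$ a {\em witness} for $O$.
\end{definition}

\begin{lemm}\label{refine}
Let $\mathcal T$ be the topology generated by $\mathcal T_0$ and any family of admissible sets. Then $\mathcal T$ is Hausdorff and $\pi\colon\langle E,\mathcal T\rangle\to Y$ is an open compact map.
\end{lemm}

\proof
Since $\mathcal T\supseteq\mathcal T_0$, it is Hausdorff and $\pi$ is a continuous surjection.

If $A$ is an open subset of a space and $B$ is any subset, then $\overline{A\cap B}=\overline{A\cap\overline B}$. Applying this twice, we see that the closure of the intersection of two open sets depends only on their closures. Hence, if $O,O'$ are admissible with witnesses $W,W'$, then $O\cap O'$ is admissible with witness $W\cap W'$. Each member of $\mathcal T_0$ is its own witness, so $\mathcal T$ has a base of admissible sets.

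If $W$ is a witness for $O$, then $O[y]$ is empty exactly when $W[y]$ is. Thus $\pi(O)=\pi(W)$, which is open by Lemma \ref{basic}. This shows that $\pi$ is open. Finally, all sections of members of $\mathcal T$ are open, so $\xi\mapsto(y,\xi)$ is a continuous map of $K(y)$ onto $\pi^{-1}(y)$, and this fibre is compact.
\endproof

We also need a way of cutting open sets along sheets. Let $\mathcal T$ be any topology on $E$ refining $\mathcal T_0$. For a non-empty $W\in\mathcal T$ there are only countably many labels $(n,U,i)$ with $\pi(W)\subseteq U$, because each $\mathcal G_n$ is point-countable. Write the set of these labels as an increasing union of finite sets $F_k(W)$, $k<\omega$. A {\em $k$-cell} of $W$ is a non-empty set of the form
\[W\cap\bigcap_{\lambda\in F_k(W)}P_\lambda,\qquad\text{where each }P_\lambda\in\{S_\lambda,C_\lambda\}.\]
The $k$-cells partition $W$ into open sets. For $\mathcal W\subseteq\mathcal T$, the {\em $k$-th subdivision} $\mathcal W^{[k]}$ is the family of all $k$-cells of non-empty members of $\mathcal W$.

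\begin{lemm}\label{subdivide}
Let $\mathcal W\subseteq\mathcal T$ and $p\in E$.
\begin{enumerate}
\item For every $k$, $\bigcup\mathcal W^{[k]}=\bigcup\mathcal W$ and $|\mathcal W^{[k]}(p)|\leq|\mathcal W(p)|$.
\item Let $P$ be the sheet or the co-sheet of a label $(n,U,i)$, with $p\in P$. If $\mathcal W(p)$ is finite and $\st(p,\mathcal W)\subseteq\pi^{-1}(U)$, then $\st(p,\mathcal W^{[k]})\subseteq P$ for some $k$.
\end{enumerate}
\end{lemm}

\proof
The first claim holds because the $k$-cells of $W$ partition $W$. For the second, let $\lambda=(n,U,i)$ and choose $k$ such that $\lambda\in F_k(W)$ for each of the finitely many $W\in\mathcal W(p)$. A member of $\mathcal W^{[k]}$ containing $p$ is a $k$-cell of such a $W$. It is therefore contained in one of the disjoint sets $S_\lambda$ and $C_\lambda$, and this must be the one containing $p$.
\endproof


\section{Constructing pinning systems}\label{secfirst}

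We now come to the main step. Think of $\xi\in K(y)$ as an attempt to list the basic neighborhoods of $y$. If a neighborhood $B$ appears on the list, then $(y,\xi)$ lies in a sheet over $B$, and sheets of the same index are disjoint. The lists that omit $B$ form a closed, nowhere dense subset of $K(y)$, and near these points Lemma \ref{refine} allows us to adjust the topology.

\begin{prop}\label{first}
Every space with a point-countable base is an open compact image of a space with a pinning system.
\end{prop}

\proof
Let $\mathcal B$ be a point-countable base for $Y$, and let $\langle E,\mathcal T_0\rangle$ be the sheeted space of the constant sequence $\mathcal G_n=\mathcal B$. For each $y\in Y$ choose a surjection $e_y\colon\omega\to\mathcal B(y)$. No relation is assumed between the choices made at different points.

Say that $B$ {\em occurs} in $\xi$ if $\xi(n)=(B,i)$ for some $n$ and $i$. If $B\in\mathcal B(y)$, then the set of $\xi\in K(y)$ in which $B$ occurs is open. It is also dense, as a basic open subset of $K(y)$ restricts only finitely many coordinates. For $j<\omega$ and $B\in\mathcal B$, define
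\begin{align*}
H_j&=\{(y,\xi)\in E: e_y(j)\text{ occurs in }\xi\},\\
R_{j,B}&=\big(H_j\cap\pi^{-1}(B)\big)\cup\{(y,\xi)\in E:e_y(j)=B\}.
\end{align*}
Every section of $H_j$ is open and dense, so $H_j$ is admissible with witness $E$. The section $R_{j,B}[y]$ is empty if $y\notin B$, and is either $H_j[y]$ or $K(y)$ if $y\in B$. So $R_{j,B}$ is admissible with witness $\pi^{-1}(B)$.

Let $X$ be the set $E$ with the topology generated by $\mathcal T_0$ and all sets $H_j$ and $R_{j,B}$. By Lemma \ref{refine}, $X$ is Hausdorff and $\pi\colon X\to Y$ is an open compact map. Consider the families
\[\mathcal S_n=\{S_{n,B,i}:B\in\mathcal B,\ i<\omega\},\qquad \mathcal R_j=\{R_{j,B}:B\in\mathcal B\},\qquad\{H_j\}.\]
Each $\mathcal S_n$ is disjoint, and each $\mathcal R_j$ is point-countable because $R_{j,B}\subseteq\pi^{-1}(B)$. Moreover,
\begin{equation}\label{unique}
\text{if }p=(y,\xi)\notin H_j,\text{ then }\mathcal R_j(p)=\{R_{j,e_y(j)}\}.
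\end{equation}
Let $\mathfrak G$ be the closure under meets of the collection of these families and all their subdivisions. It is a countable collection of point-countable open families.

Since $\mathcal B$ covers $Y$, each tail is a union of sheets. By Lemma \ref{subbase}, it is thus enough to pin a given point $p=(y,\xi)$ in each set $P\ni p$ of one of the following four kinds.

\paragraph{Case 1: $P=\pi^{-1}(V)$ with $V$ open.} Choose $j$ such that $B=e_y(j)$ is contained in $V$. If $p\in H_j$, then $p\in S_{n,B,i}\subseteq P$ for some $n$ and $i$, and $\mathcal S_n$ pins $p$ in $P$. If $p\notin H_j$, then $\mathcal R_j$ pins $p$ in $P$ by \eqref{unique}.

\paragraph{Case 2: $P$ is the sheet or co-sheet of a label $(n,B,i)$.} By Case 1, some family $\mathcal W$ among the $\mathcal S_m$ and $\mathcal R_j$ pins $p$ in $\pi^{-1}(B)$. By Lemma \ref{subdivide}, $p$ belongs to exactly one member of each $\mathcal W^{[k]}$, and for some $k$ this member is contained in $P$.

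\paragraph{Case 3: $P=H_j$.} The family $\{H_j\}$ pins $p$ in $P$.

\paragraph{Case 4: $P=R_{j,B}$.} If $p\notin H_j$, then by \eqref{unique} $P$ is the only member of $\mathcal R_j$ containing $p$. If $p\in H_j$, then $p\in H_j\cap\pi^{-1}(B)\subseteq P$, and we take the meet of the families provided by Cases 1 and 3.

\medskip
We conclude that $\mathfrak G$ is a pinning system for $X$.
\endproof


\section{Constructing developments}\label{secsecond}

The families in a pinning system need be neither point-finite nor covers. A second application of the same construction repairs both defects, the first by means of sheets and the second by means of tails.

\begin{prop}\label{second}
Every space with a pinning system is an open compact image of a space with a point-finite development.
\end{prop}

\proof
Let $\vec{\mathcal G}=\langle\mathcal G_n\rangle_{n<\omega}$ enumerate a pinning system for $Y$, and let $\langle E,\mathcal T_0\rangle$ be its sheeted space. Write $Y^0_n$, $Y^1_n$ and $Y^2_n$ for the sets of points that belong to no member, exactly one member and at least two members of $\mathcal G_n$, respectively. Note that $Y^2_n$ is open. For $U\in\mathcal G_n$, define
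\[A_{n,U}=\pi^{-1}(U\cap Y^1_n)\cup\bigcup_{i<\omega}S_{n,U,i}.\]

We claim that $A_{n,U}$ is admissible with witness $W=\bigcup_i S_{n,U,i}$. If $y\notin U\cap Y^1_n$, the two sets have the same section at $y$. If $y\in U\cap Y^1_n$, then $A_{n,U}[y]=K(y)$, while $W[y]=\{\xi:\xi(n)\neq\infty\}$ is dense in $K(y)$. This proves the claim.

Let $X$ be the set $E$ with the topology generated by $\mathcal T_0$ and all sets $A_{n,U}$. By Lemma \ref{refine}, $X$ is Hausdorff and $\pi\colon X\to Y$ is an open compact map.

For fixed $n$, the sets $A_{n,U}$ are pairwise disjoint. Indeed, if $U\neq U'$ and $(y,\xi)\in A_{n,U}\cap A_{n,U'}$, then $y\in U\cap U'\subseteq Y^2_n$, so $\xi(n)$ would have both $U$ and $U'$ as its first coordinate. It follows that
\[\mathcal U_{n,m}=\{A_{n,U}:U\in\mathcal G_n\}\cup\{N_{n,m},\ \pi^{-1}(Y^2_n)\}\]
is an open cover of $X$ in which each point belongs to at most three members. For $p=(y,\xi)$ we have the following:
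\begin{enumerate}
\item[(a)] if $y\in Y^0_n$, then $\st(p,\mathcal U_{n,m})=N_{n,m}$ for every $m$;
\item[(b)] if $U\in\mathcal G_n$ and $y\in U\cap Y^1_n$, then $\st(p,\mathcal U_{n,m})=A_{n,U}$ for some $m$.
\end{enumerate}
The first is immediate. For the second we need only arrange that $p\notin N_{n,m}$. If $\xi(n)=\infty$ then any $m$ will do, and if $\xi(n)=(U,i)$ we take $m>i$.

Let $\mathfrak G$ be the closure under meets of the collection of all $\mathcal U_{n,m}$ and their subdivisions. It is a countable collection of point-finite open covers. By Lemma \ref{subbase}, it remains to find, for $p=(y,\xi)$ and each generating set $P\ni p$, a cover in $\mathfrak G$ whose star at $p$ is contained in $P$.

\paragraph{Case 1: $P=\pi^{-1}(V)$ with $V$ open.} Some $\mathcal G_n$ pins $y$ in $V$, so $y\in U\cap Y^1_n$ for some $U\in\mathcal G_n$ with $U\subseteq V$. Since $A_{n,U}\subseteq\pi^{-1}(U)$, we may apply (b).

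\paragraph{Case 2: $P$ is the sheet or co-sheet of a label $(n,U,i)$.} Case 1 gives a cover $\mathcal U_{n',m}$ whose star at $p$ is contained in $\pi^{-1}(U)$. By Lemma \ref{subdivide}, one of its subdivisions is as required.

\paragraph{Case 3: $P=N_{n,m}$.} If $y\in Y^0_n$ we apply (a). Otherwise $p$ lies in a sheet contained in $P$, and we use Case 2.

\paragraph{Case 4: $P=A_{n,U}$.} If $y\in U\cap Y^1_n$ we apply (b). Otherwise $p$ again lies in a sheet contained in $P$, and we use Case 2.
\endproof

By Lemma \ref{onestep}, every space with a pinning system thus belongs to $\M_2$. For instance, the space of Example \ref{michael} lies in $\M_2\setminus\M_1$, which recovers Bennett's result that $\mobi_2$ contains non-developable spaces \cite{Bennett}.


\section{The characterization}\label{secchar}

We can now identify the class $\mobi_2$.

\begin{theorem}\label{main}
For a Hausdorff space $Y$, the following are equivalent:
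\begin{enumerate}
\item $Y$ has a point-countable base;
\item there are a metric space $Z$, Hausdorff spaces $X_1,X_2$ and open compact maps $Z\to X_1\to X_2\to Y$;
\item $Y\in\mobi_2$.
\end{enumerate}
In particular, $\M_n=\M_3$ for all $n\geq 3$.
\end{theorem}

\proof
Suppose that $Y$ has a point-countable base. By Proposition \ref{first}, it is an open compact image of a space $X_2$ with a pinning system. By Proposition \ref{second}, $X_2$ is an open compact image of a space $X_1$ with a point-finite development, and by Lemma \ref{onestep}, $X_1$ is an open compact image of a metric space. Thus 1 implies 2. Clearly 2 implies 3, and 3 implies 1 by Lemma \ref{necessary}.
\endproof

Recall that a map is {\em perfect} if it is a continuous, closed surjection with compact fibres. The theorem settles the behavior of $\mobi_2$ under such maps.

\begin{cor}
Every perfect image of a space in $\mobi_2$ belongs to $\mobi_2$.
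\end{cor}

\proof
Perfect images of Hausdorff spaces are Hausdorff, and Filippov \cite{Filippov} proved that a perfect image of a space with a point-countable base has a point-countable base. Now apply Theorem \ref{main}.
\endproof


\section{Trees and the lower bound}\label{seclow}

It remains to show that three maps may be needed. We first isolate a restriction on the spaces that can be reached by two. A space is {\em Baire} if every countable intersection of dense open sets is dense. A {\em $\pi$-base} is a family of non-empty open sets such that every non-empty open set contains one of them, and it is {\em $\sigma$-disjoint} if it is a countable union of disjoint families.

\begin{lemm}\label{pibase}
Let $f\colon X\to Y$ be an open compact map, where $X$ is a Baire space with a point-finite development. Then $Y$ has a $\sigma$-disjoint $\pi$-base.
\end{lemm}

\proof
Preimages of dense open sets under $f$ are dense and open, so $Y$ is Baire as well. Taking finite unions of the covers in the development, we obtain point-finite open covers $\mathcal U_0\subseteq\mathcal U_1\subseteq\ldots$ whose union is a base for $X$. Call a non-empty open set $W\subseteq X$ {\em $n$-small} if it is contained in every member of $\mathcal U_n$ that it meets.

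Every non-empty open set $W_0$ contains an $n$-small set. To see this, note that the closed sets $\{x:|\mathcal U_n(x)|\leq k\}$, $k<\omega$, cover $X$. As $X$ is Baire, $|\mathcal U_n(x)|$ is bounded on some non-empty open $W_1\subseteq W_0$. Choose $x\in W_1$ at which it is largest, and let $W=W_1\cap\bigcap\mathcal U_n(x)$. Every $x'\in W$ satisfies $\mathcal U_n(x')=\mathcal U_n(x)$, so $W$ is $n$-small.

Let $\mathcal V_n$ be a maximal disjoint family of sets of the form $f(W)$ with $W$ $n$-small. By the previous paragraph, $\bigcup\mathcal V_n$ is dense in $Y$. We show that $\bigcup_n\mathcal V_n$ is a $\pi$-base.

Given a non-empty open $G\subseteq Y$, set
\[O_n=\bigcup\{U\in\mathcal U_n:U\subseteq f^{-1}(G)\},\qquad D_n=f\big(X\setminus\overline{O_n}\big).\]
The sets $O_n$ increase and their union is $f^{-1}(G)$. By compactness, each fibre over a point of $G$ is contained in some $O_n$, and therefore $G\cap\bigcap_nD_n=\varnothing$. Since $Y$ is Baire and the sets $D_n$ are open, there are $n$ and a non-empty open $G'\subseteq G$ disjoint from $D_n$. In other words, $f^{-1}(G')\subseteq\overline{O_n}$.

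Choose an $n$-small set $W$ such that $f(W)$ belongs to $\mathcal V_n$ and meets $G'$. Then $W$ meets $\overline{O_n}$, so it meets some $U\in\mathcal U_n$ with $U\subseteq f^{-1}(G)$. It follows that $W\subseteq U$ and $f(W)\subseteq G$.
\endproof

We therefore look for a space with a point-countable base but no $\sigma$-disjoint $\pi$-base, all of whose open compact preimages in $\M_1$ are Baire. We use the tree of Baumgartner, Harrington and Kleinberg \cite{BHK}. Its use as a source of topological examples goes back to Todor\v{c}evi\'c \cite{Todorcevic}, and Lemmas \ref{branch}--\ref{nopibase} below are standard facts about it.

Fix a set $S\subseteq\omega_1$ such that both $S$ and $\omega_1\setminus S$ are stationary. Let $T$ be the set of non-empty countable subsets of $S$ that are closed in $\omega_1$. Each $t\in T$ has a maximum, and $T$ is a tree under end-extension: $s\leq t$ if $s=t\cap(\max s+1)$.

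\begin{definition}
Let $Y_S$ be the set of maximal chains of $T$, with the topology generated by the sets $[t]=\{b\in Y_S:t\in b\}$ for $t\in T$.
\end{definition}

Each $[t]$ is non-empty. We have $[t]\subseteq[s]$ if $s\leq t$, and $[s]\cap[t]=\varnothing$ if $s$ and $t$ are incomparable. In particular, these sets form a base.

\begin{lemm}\label{branch}
The space $Y_S$ is Hausdorff, zero-dimensional and hereditarily paracompact. It has a point-countable base and no isolated points.
\end{lemm}

\proof
If $t\notin b$, then by maximality $t$ is incomparable with some member of $b$. Hence each $[t]$ is clopen, and these sets separate points. Any family of sets $[t]$ has a disjoint subfamily with the same union, obtained by keeping the minimal nodes. So every open subspace, and thus every subspace, is paracompact.

The union of an uncountable chain would be a closed unbounded subset of $S$, which is impossible as $\omega_1\setminus S$ is stationary. So each $b\in Y_S$ is countable, and the base is point-countable. Finally, $[t]$ contains the disjoint non-empty sets $[t\cup\{\alpha\}]$ for $\alpha\in S$ above $\max t$, so no point is isolated.
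\endproof

\begin{lemm}\label{generic}
Suppose that to each $t\in T$ is assigned a countable collection $\mathcal D(t)$ of dense open subsets of $Y_S$. Let $t_0\in T$ and let $R\subseteq\omega_1$ be stationary.

Then there is a sequence $t_0<t_1<\ldots$ in $T$ such that $\sup_k\max t_k\in R$ and every member of $\bigcup_k\mathcal D(t_k)$ contains $[t_m]$ for some $m$.
\end{lemm}

\proof
Let $\theta$ be a sufficiently large regular cardinal. Since $R$ is stationary, there is a countable elementary submodel $M$ of $H(\theta)$ containing $S$, $T$, $t_0$ and the function $\mathcal D$, such that $\delta=M\cap\omega_1$ belongs to $R$. Let $\langle D_k\rangle_{k<\omega}$ enumerate the dense open subsets of $Y_S$ that belong to $M$, and let $\langle\delta_k\rangle_{k<\omega}$ be cofinal in $\delta$.

Given $t_k\in M$, the set $D_k\cap[t_k]$ is open and non-empty, so there is $t_{k+1}>t_k$ with $[t_{k+1}]\subseteq D_k$ and $\max t_{k+1}\geq\delta_k$. By elementarity we may choose $t_{k+1}$ in $M$, and then $\max t_{k+1}<\delta$. It follows that $\sup_k\max t_k=\delta$. Each $\mathcal D(t_k)$ is a countable element of $M$, hence a subset of $M$, so its members appear among the sets $D_m$.
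\endproof

We apply this lemma twice, first with $R=S$ and then with $R=\omega_1\setminus S$.

\begin{lemm}\label{nopibase}
The space $Y_S$ has no $\sigma$-disjoint $\pi$-base.
\end{lemm}

\proof
For $n<\omega$, let $\mathcal V_n$ be a disjoint family of non-empty open sets, and choose a point $y_V\in V$ for each $V\in\bigcup_n\mathcal V_n$. As there are no isolated points, the open set
\[D_n=\Big(Y_S\setminus\overline{\textstyle\bigcup\mathcal V_n}\Big)\cup\bigcup_{V\in\mathcal V_n}(V\setminus\{y_V\})\]
is dense. It omits $y_V$ for every $V\in\mathcal V_n$.

Apply Lemma \ref{generic} with $R=S$, any $t_0$, and $\mathcal D(t)=\{D_n:n<\omega\}$ for all $t$. Since $\delta=\sup_k\max t_k$ is in $S$, the set $t^*=\{\delta\}\cup\bigcup_kt_k$ is a member of $T$ lying above every $t_k$. Then $[t^*]$ is a non-empty open subset of $\bigcap_nD_n$, so it contains no member of $\bigcup_n\mathcal V_n$.
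\endproof

The next lemma depends on the fibres being Hausdorff as well as compact.

\begin{lemm}\label{baire}
If $f\colon X\to Y_S$ is an open compact map and $X$ has a point-countable base, then $X$ is Baire.
\end{lemm}

\proof
Let $\mathcal C$ be a point-countable base for $X$, let $H_i$, $i<\omega$, be dense open subsets of $X$, and let $W\subseteq X$ be open and non-empty. For $C\in\mathcal C$ and $i<\omega$, the set $f(C\cap H_i)$ is open and dense in $f(C)$, so
\[D_{C,i}=f(C\cap H_i)\cup\big(Y_S\setminus\overline{f(C)}\big)\]
is open and dense in $Y_S$. For each $t\in T$ choose $y_t\in[t]$, and set
\[\mathcal D(t)=\{D_{C,i}:C\in\mathcal C,\ y_t\in f(C),\ i<\omega\}.\]
This collection is countable by Lemma \ref{necessary}.

Choose $t_0$ with $[t_0]\subseteq f(W)$, and apply Lemma \ref{generic} with $R=\omega_1\setminus S$. The resulting sequence has no upper bound in $T$, since an upper bound would contain $\sup_k\max t_k\notin S$. Hence
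\[b=\{t\in T:t\leq t_k\text{ for some }k\}\]
is a maximal chain, and the sets $[t_k]$ form a neighborhood base at $b$. Let $K=f^{-1}(b)$.

We claim that each $H_i\cap K$ is dense in $K$. Suppose that $C\in\mathcal C$ meets $K$. Then $f(C)$ is a neighborhood of $b$, so it contains some $[t_k]$, and thus $D_{C,i}\in\mathcal D(t_k)$. By the choice of the sequence, $b\in D_{C,i}$. Since $b\in f(C)$, this means that $b\in f(C\cap H_i)$; that is, $C\cap H_i\cap K\neq\varnothing$, as claimed.

The space $K$ is compact and Hausdorff, hence Baire, and $W\cap K\neq\varnothing$ because $b\in[t_0]\subseteq f(W)$. Therefore $W$ meets $\bigcap_iH_i$.
\endproof

\begin{theorem}\label{lower}
The zero-dimensional, hereditarily paracompact space $Y_S$ belongs to $\M_3\setminus\M_2$. Thus it is in $\mobi_2$, but it is not an open compact image of any metacompact developable Hausdorff space.
\end{theorem}

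\proof
By Lemma \ref{branch} and Theorem \ref{main}, $Y_S\in\M_3$. Suppose that $f\colon X\to Y_S$ is an open compact map with $X\in\M_1$. By Lemma \ref{onestep}, $X$ has a point-finite development, and in particular a point-countable base. By Lemma \ref{baire}, $X$ is Baire. Lemma \ref{pibase} then provides a $\sigma$-disjoint $\pi$-base for $Y_S$, contradicting Lemma \ref{nopibase}.
\endproof


\section{Concluding remarks}

Among Hausdorff spaces, having a point-countable base is the only restriction on membership in $\mobi$, and the hierarchy $\M_0\subseteq\M_1\subseteq\ldots$ stops at exactly the third step. We now have internal descriptions of every level except $\M_2$. Proposition \ref{second} gives a sufficient condition for membership in that class and Lemma \ref{pibase} gives an obstruction, and it would be interesting to find an exact criterion.

We have not treated the class $\mobi_3$, and the intermediate spaces in Theorem \ref{main} cannot in general be made regular. Members of $\mobi_3$ have bases of countable order \cite{WickeWorrell}, and by a theorem of Arhangel'ski\u{\i} a paracompact space with such a base is metrizable. Any chain of open compact maps leading from a metric space to $Y_S$, or to the Michael line, must therefore pass through a space that is not regular.


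\end{document}
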